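\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tM}{\widetilde M}
\newcommand{\tm}{\widetilde m}
\newcommand{\og}{\overline g}
\newcommand{\tSL}{\widetilde{\operatorname{SL}_2(\R)}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
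\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Rigidity of Blowdown Limits]{Rigidity of Blowdown Limits in Three-Dimensional Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lott's theorem that a Ricci flow on a closed $3$-manifold, with curvature $O(t^{-1})$ and diameter $O(t^{1/2})$, is asymptotic on the universal cover to a homogeneous expanding soliton. The proof uses no groupoids, entropy functionals or stability theorems. It also gives full convergence in the $\tSL$ case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Perelman's work shows that the hyperbolic pieces of a closed $3$-manifold emerge from the Ricci flow at large times. The other aspherical pieces collapse, and their geometry has to be sought on the universal cover. Early results on collapsing flows, by Hamilton \cite[Section 11]{HaF} and Hamilton--Isenberg \cite{HI}, assumed that the initial metric has symmetries. Lott found the limits of the homogeneous flows in \cite{Lo07}. In \cite{Lo10} he showed that the same limits arise from any flow that obeys scale-invariant bounds on curvature and diameter. Our purpose is to give a simpler proof of this result.

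\begin{definition}\label{def}
The rescalings of a Ricci flow $(M,g(\cdot))$ are the flows $g_s(t)=s^{-1}g(st)$. Their lifts to the universal cover $\tM$ are written $\widetilde g_s(\cdot)$. Given $\tm\in\tM$, a blowdown limit is a smooth pointed limit of $(\tM,\tm,\widetilde g_{s_j}(\cdot))$, on the time interval $(0,\infty)$, for some sequence $s_j\to\infty$.
\end{definition}

The \emph{Thurston type} of $M$ is the model geometry of a locally homogeneous metric on $M$, if there is one. We write $g_{hyp}$ for a metric of curvature $-1$.

\begin{theorem}\label{main}
Let $g(t)$, $t\in(1,\infty)$, be a Ricci flow on a closed connected orientable $3$-manifold $M$. Assume that its sectional curvatures are uniformly $O(t^{-1})$ and its diameter is $O(t^{1/2})$. Then $M$ is irreducible and aspherical, and it consists of a single geometric piece, of one of the types below. As $s\to\infty$, the flows $(\tM,\tm,\widetilde g_s(\cdot))$ converge in the smooth pointed sense to the corresponding expanding soliton:
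\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{lll}
1.&\R^3&(\R^3,\ g_{flat})\\
2.&\Nil&\big(\R^3,\ \frac{1}{3t^{1/3}}(dx+\frac12y\,dz-\frac12z\,dy)^2+t^{1/3}(dy^2+dz^2)\big)\\
3.&\Sol&(\R^3,\ e^{-2z}dx^2+e^{2z}dy^2+4t\,dz^2)\\
4.&H^2\times\R\text{ or }\tSL\quad&(H^2\times\R,\ 2t\,g_{hyp}+g_\R)\\
5.&H^3&(H^3,\ 4t\,g_{hyp}).
\end{array}
\]
In the Gromov--Hausdorff topology, $(M,t^{-1}g(t))$ converges as $t\to\infty$ to a point in cases 1 and 2, to a circle or an interval in case 3, and to $(M,4g_{hyp})$ in case 5. In case 4, every sequence $t_j\to\infty$ has a subsequence along which it converges to a closed $2$-orbifold of constant curvature $-\frac12$.
\end{theorem}

This contains \cite[Theorem 1.2]{Lo10}. For type $\tSL$, convergence was obtained there only along some sequence of scales. Since a ball of fixed radius in $(\tM,\widetilde g_s(1))$ projects onto $M$, the following consequence now holds for every type.

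\begin{corollary}
Under the hypotheses of Theorem \ref{main}, each scalar polynomial invariant of the curvature of $t^{-1}g(t)$ and its covariant derivatives converges uniformly to a constant.
\end{corollary}

\begin{remark}
Bamler proved that the curvature hypothesis always holds \cite{Ba}. Lott recently removed the diameter hypothesis for the types $\R^3$, $\Nil$ and $\Sol$, using \cite[Theorem 1.2]{Lo10} as an input \cite{Lo26}. We use neither result.
\end{remark}

The proof in \cite{Lo10} takes limits on \'etale groupoids. An entropy adapted to the collapse shows that some limit is a soliton, and stability theorems, including Knopf's \cite{Kn}, extend this to the other limits. We show directly that each limit is rigid. The point is that a blowdown limit obeys the scale-invariant bounds all the way down to $t=0$. We find monotone quantities whose initial value is forced to be the smallest possible one, so that they are constant.

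In the collapsed case the deck groups converge to a Lie group of dimension $k\in\{1,2,3\}$.
\begin{itemize}
\item If $k=1$, there is a bounded Killing field. Its supremum norm is nonincreasing, while its stable norm, which is no larger, is nondecreasing. The two agree at $t=0$. Hence they always agree, and the field is parallel.
\item If $k=2$, the squared length of the orbit space is concave in $t$. Holonomy bounds its slope from below, and the bound is attained at $t=0$. Hence it is linear, and the flow is the $\Sol$ soliton.
\item If $k=3$, the limit is homogeneous. A scalar differential equation and a count of lattice points identify it.
\end{itemize}

Several of the ideas have precedents. Backward rescaling is used in \cite[Section 6]{Lo10}. Ilmanen and Knopf proved the monotonicity of stable length for free homotopy classes in closed manifolds \cite{IK}. Length and energy estimates over a circle appear in \cite{HaF,HI,LS}, and a monotone energy in that setting is used by Gindi--Streets \cite{GS} and Wood \cite{Wo}. Noncollapsing of universal covers is exploited in \cite{Lo26,Wo}. The lattice count is Milnor's \cite{Mi68}. The structure of the limit group is essentially known from Fukaya \cite{Fu}, Fukaya--Yamaguchi \cite{FY} and Wang \cite{Wa}; we prove what we need, following the method of \cite{FY}.

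As in \cite{Lo10}, asphericity and irreducibility are quoted from Perelman's work. In place of Cheeger--Fukaya--Gromov theory we quote the Margulis lemma, a volume bound of Guth, and standard facts about $3$-manifold groups. Each is stated where it is used.

Section \ref{sec2} contains the topological background and the noncollapsed case. Section \ref{sec3} constructs the limit group. Section \ref{sec4}, the core of the paper, proves rigidity for $k=1$ and $k=2$. Theorem \ref{main} is deduced in Section \ref{sec5}.

\section{Geometrization and the Noncollapsed Case}\label{sec2}

This section records the topology that we need and reduces Theorem \ref{main} to the collapsed case. Put $\Gamma=\pi_1(M)$, and fix $D$ so that $|\Rm|\le D/t$ and $\diam(M,g(t))\le D\sqrt t$ for $t\ge2$. The letters $c$ and $C$ denote positive constants that do not depend on time or scale.

A closed orientable $3$-manifold with a smooth Ricci flow for all large times is aspherical and irreducible. This is a consequence of finite-time extinction and the Poincar\'e conjecture \cite{Pe3,CM,MT}; it is recorded, as the previously known direction, in \cite[Corollary 1.3]{Ba}. In particular $\Gamma$ is torsion-free.

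\begin{proposition}\label{top}
Suppose that $\Gamma$ has a nontrivial finitely generated virtually nilpotent normal subgroup. Then it has a largest one, $N$, and one of the following holds.
\begin{enumerate}
\item $M$ has type $\R^3$, and $N=\Gamma$ is virtually $\Z^3$.
\item $M$ has type $\Nil$, and $N=\Gamma$ is virtually a lattice in the Heisenberg group. Its word growth has degree four.
\item $M$ has type $\Sol$, $N\cong\Z^2$, and $\Gamma/N$ is $\Z$ or the infinite dihedral group $D_\infty$. A generating translation of $\Gamma/N$ acts on $N$ by some $H\in\SL(2,\Z)$ with $|\Tr H|>2$.
\item $M$ has type $H^2\times\R$ or $\tSL$, and $N\cong\Z$.
\end{enumerate}
\end{proposition}

This is standard. The center of a characteristic nilpotent subgroup of finite index in the given subgroup is a normal subgroup $\Z^r$ of $\Gamma$, with $1\le r\le3$. If $r=1$ then $M$ is Seifert fibered \cite{CJ,Ga}. If $r=2$ then $M$ is a torus bundle or a union of two twisted interval bundles over the Klein bottle \cite[Theorem 11.1]{He}. If $r=3$ then $\Gamma$ is virtually abelian. For the geometries and groups of these manifolds, and the uniqueness of the type, see \cite[Sections 4 and 5]{Sc} and \cite{AFW}.

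The maximum principle gives $R\ge-\frac{3}{2(t-1)}$, so $(t-1)^{-3/2}\vol(M,g(t))$ is nonincreasing. Let $v\ge0$ be its limit. The next argument goes back to Hamilton \cite{HaN}.

\begin{proposition}\label{hyp}
If $v>0$ then $M$ has type $H^3$ and Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
The curvature, diameter and volume bounds give a lower bound on $\inj(M,g_s(1))$. By Hamilton's compactness theorem \cite{HaC}, any sequence $s_j\to\infty$ has a subsequence along which $g_{s_j}(\cdot)$ converges, modulo diffeomorphisms, to a flow on $M$. This flow has volume $vt^{3/2}$ and $R\ge-\frac3{2t}$. Since $\frac{d}{dt}\vol=-\int R$, we get $R=-\frac{3}{2t}$. The equation $\partial_tR=\Delta R+2|\Ric|^2$ then forces the traceless Ricci tensor to vanish. So the limit is $4t\,g_{hyp}$, which is unique by Mostow rigidity. The convergence lifts to $\tM$.
\end{proof}

From now on we assume that $v=0$.

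\section{Collapsing and the Limit Group}\label{sec3}

In this section we attach a Lie group of isometries to a blowdown limit and establish the properties of that group which Section \ref{sec4} requires.

\subsection{Equivariant limits}\label{sub31}

Guth proved that for every $r>0$, the universal cover of a closed aspherical Riemannian $n$-manifold contains an $r$-ball of volume at least $c(n)r^n$ \cite[Corollary 3]{Gu}. A deck transformation moves its center to within $D\sqrt t$ of any given point $x$. So in $(\tM,\widetilde g_s(t))$, for $st\ge2$,
\begin{equation}\label{bounds}
|\Rm|\le D/t,\qquad \vol B(x,r+D\sqrt t)\ge cr^3,\qquad \inj\ge c\sqrt t.
\end{equation}
The third bound follows from the first two by volume comparison and \cite[Theorem 4.7]{CGT}.

Let $s_j\to\infty$. By \cite{HaC}, a subsequence has a complete blowdown limit $(X,p,\og(\cdot))$. It satisfies \eqref{bounds} for all $t>0$. Let $\phi_j$ be the comparison maps, from larger and larger domains in $X$ to $\tM$. Unless a time is specified, distances are measured with $\og(1)$ and $\widetilde g_{s_j}(1)$.

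For $\gamma\in\Gamma$ put $|\gamma|_j=d(\tm,\gamma\tm)$. Call a sequence $\gamma_j\in\Gamma$ \emph{bounded} if $|\gamma_j|_j$ is bounded, and write $\gamma_j\to a$ if $\phi_j^{-1}\gamma_j\phi_j\to a$ locally uniformly. The Arzel\`a--Ascoli theorem gives the following, after passing to a further subsequence \cite[Section 3]{FY}. There is a closed group $G$ of isometries of $X$, hence a Lie group, such that every bounded sequence subconverges to an element of $G$ and every element of $G$ is the limit of a sequence. The group $G$ preserves each $\og(t)$, and
\begin{equation}\label{GH}
(M,g_{s_j}(t))\xrightarrow{\ GH\ }(X,\og(t))/G,\qquad \diam\big((X,\og(t))/G\big)\le D\sqrt t.
\end{equation}
We can also choose $r_j\to\infty$ and maps $\iota_j:\{\gamma:|\gamma|_j\le r_j\}\to G$ such that $\iota_j(\gamma)$ and $\phi_j^{-1}\gamma\phi_j$ differ by $o(1)$ on $B(p,r_j)$, uniformly in $\gamma$.

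Let $G_0$ be the identity component of $G$, and put $S_j=\{\gamma:|\gamma|_j<4D\}$. We use two general facts.
\begin{itemize}
\item The set $S_j$ generates $\Gamma$, and the relations $\gamma\gamma'=\gamma''$ that hold among its elements present $\Gamma$ \cite[Theorem I.8.10]{BH}.
\item (Margulis lemma) There is an $\epsilon_0=\epsilon_0(D)>0$ such that the elements with $|\gamma|_j\le\epsilon_0$ generate a virtually nilpotent group; see \cite{FY}.
\end{itemize}

\begin{lemma}\label{nilp}
The group $G_0$ is nontrivial, and Proposition \ref{top} applies to $M$. If $\gamma_j\to a\in G_0$ then $\gamma_j\in N$ for large $j$. The group $G_0$ is nilpotent, and it is abelian unless $M$ has type $\Nil$.
\end{lemma}

\begin{proof}
Since $v=0$ while $\tM$ is noncollapsed, there are $\nu_j\ne1$ with $|\nu_j|_j\to0$. They have infinite order. Given $r>0$, the first power of $\nu_j$ that moves $\tm$ by at least $r$ moves it by $r+o(1)$. So some element of $G$ moves $p$ by exactly $r$. Thus $G$ is uncountable and $G_0\neq1$.

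Let $\|\cdot\|$ denote the maximal displacement of an isometry on the closed unit ball about the basepoint. Choose $0<\epsilon\le\epsilon_0$ so that every $a\in G$ with $\|a\|\le\epsilon$ lies in $G_0$. Let $N_j\subset\Gamma$ be generated by the finitely many elements with $\|\gamma\|_j\le\epsilon$. It is virtually nilpotent.

Suppose that $\gamma_j\to a\in G_0$, possibly along a subsequence. Write $a$ as a product of elements with $\|\cdot\|<\epsilon$, and approximate each factor. The product of the approximations differs from $\gamma_j$ by a sequence that tends to $1$. Hence $\gamma_j\in N_j$ for large $j$. In particular $N_j\ne1$.

Moreover $N_j$ is normal for large $j$. Otherwise, for infinitely many $j$, some generator of $N_j$ has a conjugate by an element of $S_j$ that lies outside $N_j$. These conjugates subconverge to an element of $G_0$, contrary to the previous paragraph. So Proposition \ref{top} applies, and $N_j\subset N$.

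For some $n\ge1$ the group $N$ satisfies the law $[[a_1^n,a_2^n],a_3^n]=1$. Unless the type is $\Nil$, it satisfies $[a_1^n,a_2^n]=1$. These laws pass to $G_0$, where the $n$-th powers fill a neighborhood of the identity.
\end{proof}

\begin{lemma}\label{unimod}
For every $a\in G$ we have $|\det\Ad(a)|=1$.
\end{lemma}

\begin{proof}
Put $V_j=\vol(M,g_{s_j}(1))$. Counting Dirichlet domains gives
\[
\vol B(\tm,r-D)\le V_j\cdot\#\{\gamma:|\gamma|_j\le r\}\le\vol B(\tm,r+D).
\]
So the measures $V_j\sum_\gamma\delta_{\iota_j(\gamma)}$ subconverge weakly to a nonzero Radon measure on $G$. Let $\gamma_j\to a$. Multiplication by $\gamma_j$, on either side, permutes $\Gamma$. Under $\iota_j$ it becomes multiplication by $a$, up to an error that tends to zero uniformly on compact sets. Hence the limit measure is bi-invariant, and $G$ is unimodular.
\end{proof}

\subsection{Bounded Killing fields}

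The next lemma serves both to exclude compact subgroups of $G_0$ and to start the rigidity argument.

\begin{lemma}\label{killing}
Consider a complete Ricci flow on a connected manifold, defined for $t>0$, with $|\Rm|\le D/t$. Let $K\not\equiv0$ be a time-independent vector field which is Killing at all times and bounded at time one. Put $\ell(t)=\sup|K|_t$. Then
\begin{equation}\label{bochner}
(\partial_t-\Delta)|K|^2=-2|\nabla K|^2.
\end{equation}
Furthermore, $\ell$ is nonincreasing, $|\nabla K|\le C\ell(t)/\sqrt t$, and $K$ has no zeros.
\end{lemma}

\begin{proof}
We have $\partial_t|K|^2=-2\Ric(K,K)$, and Bochner's formula reads $\Delta|K|^2=2|\nabla K|^2-2\Ric(K,K)$. This gives \eqref{bochner}. The curvature bound makes $\ell$ locally bounded, so the maximum principle shows that it is nonincreasing.

Along a unit speed geodesic $K$ is a Jacobi field, so $|K''|\le C\ell/t$. Taylor's formula on a segment of length $\sqrt t$ gives the bound on $\nabla K$.

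At a zero of $K$, the skew-symmetric endomorphism $\nabla K$ is nonzero. It is the linearization of $K$, so $|\nabla K|^2=-\Tr((\nabla K)^2)$ is independent of $t$ there. For large $t$ this contradicts $|\nabla K|\le C\ell(1)/\sqrt t$.
\end{proof}

\begin{lemma}\label{free}
The group $G_0$ is simply connected and acts freely on $X$.
\end{lemma}

\begin{proof}
A connected nilpotent Lie group has a largest compact subgroup $T$, which is a torus and carries the fundamental group. As stabilizers are compact, it suffices to show that $T=1$. Note that $T$ is normal in $G$, so the cocompact group $G$ permutes the $T$-orbits.

If $\dim T=3$ then $X$ is compact. If $\dim T=2$ then $X/T$ is a one-manifold, possibly with boundary, and the orbits have bounded area. In both cases $X$ has at most linear volume growth, contrary to \eqref{bounds}.

Suppose that $T$ is a circle, generated by a vector field $K$. Then $G$ preserves $K$ up to sign, so $K$ is bounded. By Lemma \ref{killing}, the orbits have bounded length as $t\to\infty$. By \eqref{bounds}, for large $t$ an orbit lies in a small convex ball and has a center of mass \cite{Ka}. This point is fixed by $T$, although $K$ has no zeros.
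\end{proof}

\subsection{The orbit space}

By Lemma \ref{free}, $\pi:X\to Y=X/G_0$ is a principal bundle with contractible fibers. The discrete group $\Lambda=G/G_0$ acts properly and cocompactly on $Y$, preserving the quotient metrics $h(t)$.

\begin{lemma}\label{simply}
For large $j$ there are surjective homomorphisms $\rho_j:\Gamma\to\Lambda$ such that if $\gamma_j\to a$, then $\rho_j(\gamma_j)=aG_0$ for large $j$. The manifolds $Y$ and $X$ are simply connected.
\end{lemma}

\begin{proof}
For $\gamma\in S_j$ put $\rho_j(\gamma)=\iota_j(\gamma)G_0$. For large $j$ this respects all relations $\gamma\gamma'=\gamma''$ in $S_j$. Indeed, a convergent subsequence of counterexamples would contradict the openness of $G_0$. So $\rho_j$ extends to $\Gamma$. The terms of a bounded sequence are products of boundedly many elements of $S_j$, and the factors subconverge. This gives the stated property. Since $\Lambda$ is finitely generated, $\rho_j$ is onto for large $j$.

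Define a map $\psi_j:\tM\to Y$, not necessarily continuous, as follows. Write $x=\gamma\phi_j(y)$ with $\gamma\in\Gamma$ and $y\in B(p,2D)$, and put $\psi_j(x)=\rho_j(\gamma)\pi(y)$. We claim that
\begin{equation}\label{cont}
d(x_j,x_j')\to0\quad\Longrightarrow\quad d(\psi_j(x_j),\psi_j(x_j'))\to0.
\end{equation}
Write $x_j=\gamma_j\phi_j(y_j)$ and $x'_j=\gamma'_j\phi_j(y'_j)$. Along a subsequence $y_j\to y$, $y_j'\to y'$ and $\gamma_j^{-1}\gamma_j'\to a$, with $ay'=y$. The distance in question then tends to $d(\pi(y),\pi(ay'))=0$. The same argument shows that $\psi_j\circ\phi_j\to\pi$ locally uniformly.

Any loop in $Y$ lifts to a loop $\zeta$ in $X$, and $\phi_j\circ\zeta$ bounds a disk in $\tM$. Triangulate the disk so that the images of the triangles have diameter less than $1/j$, and apply $\psi_j$ to the vertices. By cocompactness, $Y$ has positive convexity radius. So by \eqref{cont}, for large $j$ this map extends continuously over the disk, with boundary values uniformly close to $\pi\circ\zeta$. Hence $\pi\circ\zeta$ is contractible. Thus $Y$ is simply connected, and so is $X$.
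\end{proof}

\section{Dimensional Reduction and Rigidity}\label{sec4}

Put $k=\dim G_0\in\{1,2,3\}$. In this section we determine $(X,\og(\cdot))$ when $k=1$ or $k=2$. In both cases $G_0\cong\R^k$, and the decisive information comes from $t\to0$.

\subsection{Two-dimensional base}

We need an estimate that does not involve the injectivity radius.

\begin{lemma}\label{primitive}
Let $\Sigma$ be a closed connected oriented surface with curvature at least $-C_0/t$ and diameter at most $C_0\sqrt t$. A $2$-form $F$ with $\int_\Sigma F=0$ has a primitive $\beta$ with $\sup|\beta|\le C\sqrt t\,\sup|F|$, where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
By scaling we can take $t=1$. Put $f=*F$ and $f_r=e^{r\Delta}f$. The maximum principle, applied to $r|\nabla f_r|^2+Cf_r^2$, gives $|\nabla f_r|\le Cr^{-1/2}\sup|f|$ for $r\le1$. The Li--Yau Harnack inequality \cite{LY} bounds the maximum of a nonnegative solution at time $\frac12$ by $C$ times its minimum at time $1$. It implies that $\osc f_{r+1}\le(1-c)\osc f_r$. Since $f_r$ has mean zero, we get $|\nabla f_r|\le Cr^{-1/2}e^{-cr}\sup|f|$ for all $r>0$. The function $\varphi=-\int_0^\infty f_r\,dr$ solves $\Delta\varphi=f$, and we take $\beta=*d\varphi$.
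\end{proof}

\begin{proposition}\label{k1}
If $k=1$ then $(Y,h(t))=(H^2,2t\,g_{hyp})$ and $(X,\og(t))=(H^2\times\R,2t\,g_{hyp}+g_\R)$.
\end{proposition}

\begin{proof}
Let $K$ generate $G_0$, and let $\Phi_r$ be its flow. By Lemma \ref{unimod}, $G$ preserves $K$ up to sign. So $|K|$ is $G$-invariant and Lemma \ref{killing} applies. Define the \emph{stable norm} of $K$ by
\[
\sigma(t)=\lim_{r\to\infty}\frac{d_t(x,\Phi_rx)}{r}.
\]
The limit exists by subadditivity and does not depend on $x$. Hence
\begin{equation}\label{sandwich}
\sigma(t)\le\inf|K|_t\le\sup|K|_t=\ell(t).
\end{equation}
Under the bound $|\Rm|\le D/t$, Hamilton's distance estimate says that $\frac{d}{dt}d_t(x,x')\ge-C/\sqrt t$, however far apart the points are (\cite[Section 17]{HaF}, \cite[Lemma 8.3(b)]{Pe1}). Integrating in $t$ and dividing by $r$, we see that $\sigma$ is nondecreasing. Recall that $\ell$ is nonincreasing. Our aim is to show that $\sigma(0^+)=\ell(0^+)$. Put
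\[
\delta(t)=\frac{\sqrt t\,\sup|\nabla K|_t}{\ell(t)},
\]
which is bounded by Lemma \ref{killing}.

\smallskip
\emph{Step 1: $\inf|K|_t\ge c\,\ell(t)$.} Given $\tau_i>0$ and $x_i\in X$, consider the pointed flows $(X,x_i,\tau_i^{-1}\og(\tau_it))$ with the Killing fields $K_i=\sqrt{\tau_i}\,K/\ell(\tau_i)$. At time one, $\sup|K_i|=1$ and $\sup|\nabla K_i|=\delta(\tau_i)$. By \eqref{bounds}, the flows and the fields subconverge smoothly, and Lemma \ref{killing} applies to the limit field $K_\infty$. By \eqref{GH}, $|K_i|_t$ attains its maximum within distance $D\sqrt t$ of $x_i$. So $|K_\infty|_t$ also attains its maximum, and
\begin{equation}\label{backward}
\max|K_\infty|_t=\lim_{i\to\infty}\ell(\tau_it)/\ell(\tau_i).
\end{equation}
In particular $K_\infty\not\equiv0$, so it has no zeros. If the claim failed, we could choose $\tau_i$ and $x_i$ so that $K_\infty$ vanishes at the basepoint.

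Since also $\ell(t)-\inf|K|_t\le D\delta(t)\ell(t)$, we conclude that
\begin{equation}\label{harnack}
\ell(t)/\inf|K|_t\le1+C\delta(t).
\end{equation}

\smallskip
\emph{Step 2: the Euler number vanishes.} A compact good $2$-orbifold is finitely covered by a surface \cite[Theorem 2.5]{Sc}. So $G$ has a subgroup $G'\supset G_0$ of finite index that preserves $K$, and whose image in the isometry group of $Y$ acts freely and preserves orientation. Put $\Sigma=Y/G'$. The closed surface $(\Sigma,h(t))$ has diameter at most $C\sqrt t$. By O'Neill's formula its curvature is at least $-C/t$. Hence
\begin{equation}\label{area}
\area(\Sigma,h(t))\le Ct.
\end{equation}
The connection form $\omega_t=\og(t)(K,\cdot)/|K|_t^2$ is $G'$-invariant, and $d\omega_t$ is the pullback of a $2$-form $F_t$ on $\Sigma$. By Step 1,
\begin{equation}\label{F}
|F_t|\le C\,\frac{|\nabla K|}{|K|^2}\le\frac{C\delta(t)}{\sqrt t\,\ell(t)}.
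\end{equation}
The form $\omega_t-\omega_1$ descends to $\Sigma$, so $\int_\Sigma F_t$ is independent of $t$. For $t\le1$, \eqref{area} and \eqref{F} bound its absolute value by $C\sqrt t/\ell(1)$. Therefore it is zero.

\smallskip
\emph{Step 3: a lower bound for $\sigma$.} Lemma \ref{primitive} gives $F_t=d\beta$ with $|\beta|\le C\delta(t)/\ell(t)$. Pull $\beta$ back to $X$. Since $X$ is simply connected, $\omega_t-\beta=d\theta$ for some function $\theta$. We have $\theta(\Phi_rx)-\theta(x)=r$. By \eqref{harnack}, $|d\theta|_t\le(1+C\delta(t))/\ell(t)$. It follows that
\begin{equation}\label{reverse}
\ell(t)\le(1+C\delta(t))\,\sigma(t).
\end{equation}

\smallskip
\emph{Step 4: $K$ is parallel.} For $t\le1$, \eqref{reverse} gives $\ell(t)\le C\sigma(1)$. So $0<\ell(0^+)<\infty$. In Step 1, take any $\tau_i\to0$ and let $x_i$ be a maximum point of $|\nabla K|_{\tau_i}$. By \eqref{backward}, $\max|K_\infty|_t=1$ for all $t$. The strong maximum principle for \eqref{bochner} gives $|K_\infty|\equiv1$, and hence $\nabla K_\infty=0$. Thus $\delta(t)\to0$ as $t\to0$.

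Now \eqref{sandwich} and \eqref{reverse} give $\sigma(0^+)=\ell(0^+)$. By monotonicity, at every point and time,
\[
\sigma(0^+)\le\sigma(t)\le|K|_t\le\ell(t)\le\ell(0^+).
\]
So $|K|$ is constant in space and time, and $\nabla K=0$ by \eqref{bochner}.

\smallskip
\emph{Step 5: the base is hyperbolic.} As $\Ric(K,\cdot)=0$, the parallel form $\omega_t$ is independent of $t$. Hence $(X,\og(t))=(Y\times\R,h(t)+g_\R)$, and $h(\cdot)$ is a Ricci flow on $\Sigma$. Its area has derivative $-4\pi\chi(\Sigma)$, so by \eqref{area} it equals $-4\pi\chi(\Sigma)t$. The Gauss--Bonnet theorem then gives $\int_\Sigma(R+\frac1t)=0$. The maximum principle gives $R\ge-\frac1t$. Therefore $R=-\frac1t$ and $h(t)=2t\,g_{hyp}$.
\end{proof}

\subsection{One-dimensional base}

Suppose that $k=2$. Then $Y=\R$, and the image $\overline\Lambda$ of $\Lambda$ in its isometry group is $\Z$ or $D_\infty$. Choose $b\in G$ that induces a generating translation, and let $L(t)$ be the length of this translation. By \eqref{GH}, $L(t)\le2D\sqrt t$. Put $A=\Ad(b)^{-1}$. By Lemma \ref{unimod}, the eigenvalues of $A$ have moduli $e^{\pm\mu}$ for some $\mu\ge0$.

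\begin{proposition}\label{k2}
If $k=2$ then $\mu>0$, $L(t)=2\mu\sqrt t$, and $(X,\og(\cdot))$ is the $\Sol$ soliton of Theorem \ref{main}.
\end{proposition}

\begin{proof}
At any one time, a geodesic normal to the orbits gives coordinates in which the metric is $du^2+U_{ij}(u)\,dx^idx^j$. The reflection $x\mapsto-x$ shows that $\Ric$ preserves the tangent planes of the orbits. So the span of the forms $\og(t)(\partial_{x^i},\cdot)$ is independent of $t$, and hence so is the normal direction. In fixed coordinates we can therefore write
\[
\og(t)=w(y,t)^2dy^2+U_{ij}(y,t)\,dx^idx^j.
\]
Orient $Y$ in the direction of $b$. A prime will denote differentiation with respect to the arclength $du=w\,dy$. Let $P=\frac12U^{-1}U'$ be the shape operator of the orbits, and put $\eta=\Tr P$. Both $P$ and $P'$ are self-adjoint with respect to $U$, and we write $|P|^2=\Tr P^2$ and $|P'|^2=\Tr((P')^2)$. Translation by one period replaces $U$ by $A^TUA$ and $P$ by $A^{-1}PA$. All spatial integrals below are over one period.

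\smallskip
\emph{Step 1: $L^2$ is concave.} The Ricci endomorphism equals $-(\eta'+|P|^2)$ in the normal direction and $-V$ along the orbits, where $V=P'+\eta P$. So the flow equations are
\begin{equation}\label{reduced}
w^{-1}\partial_tw=\eta'+|P|^2,\qquad \tfrac12U^{-1}\partial_tU=V.
\end{equation}
Put $E=\int|P|^2du=\int\Tr((wP)^2)\,w^{-1}dy$. The first equation gives $\frac{dL}{dt}=E$. The second gives $\partial_t(wP)=\partial_yV+2[wP,V]$. Integrating by parts,
\begin{align*}
\frac{dE}{dt}&=\int\Big(2\Tr(PV')-(\eta'+|P|^2)|P|^2\Big)du\\
&=-\int\Big(2|P'|^2+(\eta|P|^2)'+|P|^4\Big)du=-\int\big(2|P'|^2+|P|^4\big)du.
\end{align*}
Since $E^2\le L\int|P|^4du$, we obtain
\begin{equation}\label{concave}
\frac12\frac{d^2}{dt^2}L^2=\frac{d}{dt}(LE)\le-2L\int|P'|^2du.
\end{equation}
As $L^2$ is concave and positive on $(0,\infty)$, we have $2LE\le L^2/t\le4D^2$.

\smallskip
\emph{Step 2: $LE\ge2\mu^2$.} We can assume that $\mu>0$. Then $A$ has real eigenvectors $v_\pm$, with eigenvalues of moduli $e^{\pm\mu}$. The function $\log\big(U(v_+,v_+)/U(v_-,v_-)\big)$ increases by $4\mu$ over a period. Its derivative is at most twice the gap between the eigenvalues of $P$, hence at most $2\sqrt2\,|P|$. So $LE\ge(\int|P|\,du)^2\ge2\mu^2$.

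\smallskip
\emph{Step 3: equality holds at $t=0$.} Since $LE$ is bounded, the right-hand side of \eqref{concave} is integrable over $t\in(0,1)$. As $L^2\le4D^2t$, there are times $t_i\to0$ at which $L^3\int|P'|^2du\to0$.

At time $t_i$ use the coordinate $z=u/L\in[0,1]$, and a basis of $\R^2$ in which $U(0)=I$. The change of basis replaces $A$ by a conjugate $A_i$. Put $Q=LP=\frac12U^{-1}\partial_zU$. Then
\[
\int_0^1|Q|^2dz=LE\le2D^2,\qquad \int_0^1|\partial_zQ|^2dz=L^3\int|P'|^2du\to0.
\]
The first estimate bounds $U$ and $U^{-1}$ on $[0,1]$, so these norms are uniformly equivalent to the Euclidean ones. By the second, a subsequence of $Q$ converges uniformly to a constant matrix $Q_\infty$. It is symmetric because $Q(0)$ is.

We have $A_i^TA_i=U(1)$ and $A_iQ(1)=Q(0)A_i$. So $A_i$ subconverges to a matrix $A_\infty$, with the same eigenvalues as $A$, such that
\begin{equation}\label{polar}
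A_\infty^TA_\infty=e^{2Q_\infty},\qquad [A_\infty,Q_\infty]=0.
\end{equation}
Thus $A_\infty e^{-Q_\infty}$ is orthogonal and commutes with $Q_\infty$. It follows that $Q_\infty$ has eigenvalues $\pm\mu$, and so $(LE)(t_i)\to2\mu^2$.

\smallskip
\emph{Step 4: conclusion.} The function $LE$ is nonincreasing, so Steps 2 and 3 give $LE\equiv2\mu^2$. Hence $L^2=4\mu^2t$, which shows that $\mu>0$. By \eqref{concave}, $P'=0$. So at every time $Q$ is constant, and $Q$ and the holonomy satisfy \eqref{polar} in a basis with $U(0)=I$. Therefore $Q$ has eigenvalues $\pm\mu$, which gives $\eta=0$ and $|P|^2=\frac1{2t}$. By \eqref{reduced}, $U$ is independent of $t$ and $w$ is proportional to $\sqrt t$. Diagonalizing $Q$ at time one, we find
\[
\og(t)=4\mu^2t\,dz^2+e^{-2\mu z}(dx^1)^2+e^{2\mu z}(dx^2)^2.
\]
It remains to take $\mu z$ as the new coordinate.
\end{proof}

\section{Convergence Arguments}\label{sec5}

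In this section we show that the topology of $M$ determines $k$ and selects the limit. We then assemble the proof of Theorem \ref{main}.

\subsection{Identification of the limits}

\begin{proposition}\label{type}
We have $k=3$ if $M$ has type $\R^3$ or $\Nil$, $k=2$ if it has type $\Sol$, and $k=1$ if it has type $H^2\times\R$ or $\tSL$.
\end{proposition}

\begin{proof}
By Lemma \ref{nilp}, $M$ has one of these five types. It suffices to prove the three converse implications.

If $k=3$ then $X/G$ is a point, so $\diam(M,g_{s_j}(1))\to0$. By the Margulis lemma $\Gamma$ is virtually nilpotent, and the type is $\R^3$ or $\Nil$.

Suppose that $k=2$ and the type is not $\Sol$. By Proposition \ref{top}, there is an $n\ge1$ with $[\gamma^n,[\gamma^n,\nu^n]]=1$ for all $\gamma\in\Gamma$ and $\nu\in N$. (If $N\cong\Z$, take $n=2$.) Passing to the limit with Lemma \ref{nilp} gives $(\Ad(b)^n-I)^2=0$. This contradicts $\mu>0$.

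If $k=1$ then by Lemma \ref{simply} and Proposition \ref{k1}, a quotient of $\Gamma$ acts properly and cocompactly on $H^2$. So $\Gamma$ is not virtually solvable, and the type is $H^2\times\R$ or $\tSL$.
\end{proof}

\begin{proposition}\label{sol}
If $M$ has type $\Sol$ then $2\cosh\mu=|\Tr H|$. The space $(X,\og(1))/G$ is a circle of length $2\mu$ if $\Gamma/N\cong\Z$, and an interval of length $\mu$ if $\Gamma/N\cong D_\infty$.
\end{proposition}

\begin{proof}
For large $j$, consider the surjection $\Gamma\to\overline\Lambda$ induced by $\rho_j$. Approximating a nontrivial element of $G_0$, we see that its kernel meets $N$ nontrivially. The intersection is $H$-invariant and $H$ has no rational eigenline, so it has finite index in $N$. The image of $N$ is thus a finite normal subgroup of $\Z$ or $D_\infty$, and is trivial. Proper quotients of $\Z$ and $D_\infty$ are finite, so $\Gamma/N\to\overline\Lambda$ is an isomorphism.

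Hence if $\gamma_j\to b$, then $\gamma_j$ acts on $N$ by $H^{\pm1}$ for large $j$. By the Cayley--Hamilton theorem, $(\gamma_j\nu\gamma_j^{-1})(\gamma_j^{-1}\nu\gamma_j)=\nu^{\Tr H}$ for all $\nu\in N$. In the limit, $A+A^{-1}=(\Tr H)I$, so $2\cosh\mu=|\Tr H|$. Finally, $X/G=Y/\overline\Lambda$ and $L(1)=2\mu$.
\end{proof}

\begin{proposition}\label{k3}
If $M$ has type $\R^3$ or $\Nil$ then every blowdown limit is the corresponding soliton of Theorem \ref{main}.
\end{proposition}

\begin{proof}
By Proposition \ref{type} and Lemma \ref{free}, every blowdown limit is a left-invariant flow on $G_0$, which is $\R^3$ or the Heisenberg group. For type $\R^3$, Lemma \ref{nilp} says that $G_0$ is abelian, so the flow is flat and static.

Suppose that the type is $\Nil$. A left-invariant metric on the Heisenberg group has $R<0$ and Ricci eigenvalues $-R,R,R$. It is determined by $R$ up to automorphism \cite{Mi76}. So every blowdown limit, flat or not, satisfies $\partial_tR=2|\Ric|^2=6R^2$. For the original flow put $q(t)=-tR(\tm,t)$, a bounded function on $[2,\infty)$. Every sequence of scales has a subsequence with a blowdown limit, so
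\[
t\,\frac{dq}{dt}-q(1-6q)\longrightarrow0\qquad\text{as }t\to\infty.
\]
At late times $q$ can therefore cross a given value other than $0$ or $\frac16$ in only one direction. So $q$ converges. Its limit is $0$ or $\frac16$, since otherwise $t\frac{dq}{dt}$ would have a nonzero limit and $q$ would be unbounded.

Suppose that $q\to0$. Then all blowdown limits are flat, so $t\sup_M|\Rm|\to0$. Put $\epsilon=\frac1{20}$ and choose $t_0\geq 2$ so that $|\Ric|\le\epsilon/t$ for $t\ge t_0$. Lengths for $g(t)$ and $g(t_0)$ then differ by a factor of at most $t^\epsilon$. Let $W_r\subset\Gamma$ be the ball of radius $r\ge1$ in a word metric, and fix a bounded fundamental domain in $\tM$. At time $t$, its translates by $W_r$ each have volume at least $ct^{-3\epsilon}$, and they lie in a ball of radius $Crt^\epsilon$. Take $t=r^3$ with $r$ large. The radius is then less than $\sqrt t$, so the ball has volume at most $Cr^3t^{3\epsilon}$. Hence
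\[
\#W_r\le Cr^3t^{6\epsilon}=Cr^{3.9}.
\]
This is impossible, because $\Gamma$ has growth of degree four.

Thus $q\to\frac16$, and every blowdown limit is a left-invariant flow on the Heisenberg group with $R=-\frac1{6t}$. The $\Nil$ soliton is such a flow, so the two agree at time one up to an automorphism. They agree at all times because the left-invariant Ricci flow is an ordinary differential equation.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Asphericity and irreducibility were recalled in Section \ref{sec2}. If $v>0$ then Proposition \ref{hyp} applies. If $v=0$ then by Lemma \ref{nilp}, $M$ has one of the five other types.

In the latter case, take any sequence $s_j\to\infty$. A subsequence has a limit $(X,p,\og(\cdot),G)$ as in Subsection \ref{sub31}. By Propositions \ref{type}, \ref{k1}, \ref{k2} and \ref{k3}, $(X,\og(\cdot))$ is the soliton listed for the type of $M$. It is homogeneous, so the basepoint is immaterial. Since every sequence has a subsequence with this same limit, $(\tM,\tm,\widetilde g_s(\cdot))$ converges to it as $s\to\infty$.

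By \eqref{GH}, along the subsequence $(M,s_j^{-1}g(s_j))$ converges to $(Y,h(1))/\Lambda$. In cases 1 and 2 this is a point. In case 3 it is the circle or interval of Proposition \ref{sol}, which depends only on $\Gamma$. In these cases the full Gromov--Hausdorff limit therefore exists. In case 4 it is $(H^2,2g_{hyp})/\Lambda$, a closed $2$-orbifold of curvature $-\frac12$. \qed

\end{document}
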